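# The Memory Needed to Approximate a Persistence Diagram

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to logarithmic factors, how much memory is needed to approximate the Vietoris–Rips or Čech persistence diagrams of a point cloud, at all scales, in one pass over the data. Suppose the cloud has intrinsic dimension $d\ge 2$. We show that a subsample of about $\delta^{-d}$ points recovers the diagrams with small relative error, reports no spurious feature, and misses at most $\delta N(t)$ significant features above each scale $t$. Here $N(t)$ is the packing number of the cloud. For integer $d$, no one-pass summary does better. As an application, we obtain $1$-Wasserstein approximations in polylogarithmic memory and near-linear time, and we find the exact memory exponent for every other finite Wasserstein index.

## 1. Introduction

A persistence diagram describes the shape of a point cloud at all scales at once. For large clouds it has to be approximated, and the limiting resource is usually memory. This paper asks how much of the diagram can be recovered, with rigorous error bounds, from a given amount of memory.

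There are two standard kinds of approximation. The first replaces a cloud $X$ of $n$ points by a small subsample, either a net [13, 17] or a random subset [3, 4]. This is cheap, but its guarantees say nothing about features smaller than the gaps in the subsample. The second uses subsamples that become coarser as the scale grows [7, 22]. This controls all scales, but it keeps all $n$ points, and the resulting boundary matrix must still be reduced. Kolbe and Mayr [17] show that matrix rank reduces to such multiplicative approximation, even when the doubling dimension is small.

Harker, Kramár, Levanger and Mischaikow [13] treat both kinds in one framework by stitching together the persistence modules of several subsamples. They identify memory as the bottleneck and ask how the subsamples should be chosen.

A simple example shows the difficulty. If $X$ is a square grid of $n$ points with unit spacing, its degree-one Vietoris–Rips diagram contains about $n$ copies of the point $(1/2,\sqrt2/2)$. The diagram of a small subsample loses almost all of them. Yet a few small patches of the grid reveal these features, and their number can be extrapolated. We show that patches work for every point cloud of bounded dimension, with no homogeneity assumption, and that they make optimal use of memory.

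**Definition 1.1.** The *packing number* $N(t)$ is the largest size of a subset of $X$ whose pairwise distances all exceed $t$. A persistence point $(u,v)$ is *$\varepsilon$-short* if $v-u\le\varepsilon v$, and *$\varepsilon$-long* otherwise.

Let $X\subset\mathbb R^D$ have intrinsic dimension at most $d$, where $d\geq 2$ and $D$ is arbitrary. Fix $\varepsilon$, a coefficient field and a maximal homological degree. Given a budget $m$, the algorithm of Theorem 4.1 reads $X$ once and keeps $m$ points, up to logarithmic factors. With probability at least $9/10$, its output has three properties.

- Every reported point is matched to its own true point $(u,v)$, with error at most $\varepsilon v$.
- For every $t$, at most $m^{-1/d}N(t)$ of the $\varepsilon$-long true points with $v\ge t$ are missed.
- If $N(t)\le m$, none of them is missed.

In the grid example, all but an $O(m^{-1/2})$ fraction of the features are recovered, however large $n$ is. Theorem 5.1 shows that, for integer $d$, the rate $m^{-1/d}$ is optimal among all one-pass algorithms, whether or not they subsample.

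These results also settle the memory needed for relative error in the $p$-Wasserstein distance. Up to logarithmic factors it is
$$n^{\theta},\qquad \theta=1-\frac1{1+d(p-1)}.\tag{1}$$
For $p=1$ the memory is polylogarithmic and the running time is near-linear. In positive degrees, the error bound has an extra term for the $\varepsilon$-short points. Proposition 6.2 shows that removing this term can force linear memory.

The closest earlier result is that of Frahling, Indyk and Sohler [10], which builds on [6, 15]. They approximate the weight of a Euclidean minimum spanning tree in polylogarithmic memory when the ambient dimension is fixed. This weight is one statistic of the degree-zero diagram.

Local estimation of homology also has precedents. Elek [9] estimates real Betti numbers of bounded-degree complexes, and Newman and Sohler [20] prove general testability results for hyperfinite graphs. Hiraoka, Shirai and Trinh [14] use near-additivity over boxes to prove limit theorems for random diagrams. Spatial subdivision is used for computation in [19]. We also borrow Gaussian projection of doubling sets [16], multilevel Monte Carlo estimation [12], and the Fourier method for hidden matching problems [11, 23].

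The new ingredients are a second-moment bound for the multilevel corrections of persistent Betti numbers, which gives the exponent $d$, and a geometric construction showing that this exponent is necessary. Our constants are large, and we make no claim about practical performance.

Section 2 fixes notation and reduces the problem to estimating ranks. Section 3 proves that these ranks are local. Sections 4 and 5 prove the upper and lower bounds. Section 6 treats Wasserstein distances and ends with a comparison table.

## 2. Preliminaries

We describe the input in Section 2.1 and the error measures in Section 2.2. Section 2.3 expresses an approximate diagram in terms of ranks, and Section 2.4 specifies the model of computation.

### 2.1. Point Clouds, Complexes, and Persistence Diagrams

Fix real numbers $d\ge2$, $\kappa\ge1$ and $0<\varepsilon\le1/4$, an integer $k\ge0$, and a coefficient field.

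**Definition 2.1.** Let $n,\Delta\ge2$. A nonempty set $X\subset\mathbb R^D$ is *admissible* if:

1. $|X|\le n$, and the distances between distinct points of $X$ lie in $[1,\Delta]$;
2. for all $0<r\le R$, every subset of $X$ that lies in a ball of radius $R$ and has pairwise distances greater than $r$ has at most $\kappa(R/r)^d$ points.

Condition 2 is what we mean by intrinsic dimension at most $d$. For suitable $\kappa$, it holds for all sets of doubling dimension at most $d$, and for all subsets of a fixed compact smooth $d$-dimensional submanifold.

Put $\Lambda=\log_2(n\Delta)$. The letter $C$ denotes constants that depend only on $d,\kappa,\varepsilon,k$, and on $p$ where it occurs. They never depend on $D$. The symbols $\tilde O$ and $\tilde\Omega$ hide such constants and powers of $\Lambda$.

For $Y\subseteq X$, let $K(Y,t)$ denote one of the following complexes, the choice being fixed throughout:

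- the Vietoris–Rips complex, whose simplices are the subsets of diameter at most $2t$;
- the Čech complex, whose simplices are the subsets contained in a closed ball of radius $t$.

We write $\mathsf{PD}_j(X)$ for the persistence diagram of $t\mapsto H_j(K(X,t))$, omitting the one infinite interval in degree zero. The points of $\mathsf{PD}_0(X)$ are $(0,e/2)$, where $e$ runs over the edge lengths of a minimum spanning tree.

### 2.2. Matchings and Interleavings

Diagrams are multisets, and a *matching* is a bijection between submultisets.

**Definition 2.2.** Let $E\colon(0,\infty)\to[0,\infty)$. A diagram $P'$ is an *$(\varepsilon,E)$-approximation* of a diagram $P$ if some matching satisfies the following.

1. If $(u,v)\in P$ is matched to $(u',v')\in P'$, then $|u-u'|\le\varepsilon v$ and $|v-v'|\le\varepsilon v$.
2. For every $t$, the two diagrams together have at most $E(t)$ unmatched $\varepsilon$-long points with second coordinate at least $t$.

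The approximation is *faithful* if, in addition, every point of $P'$ is matched.

This is a scale-dependent version of the bottleneck profile of [8].

For $1\le p<\infty$, the distance $W_p(P,P')$ is the least $\ell^p$-norm of the costs of a matching. A matched pair costs its $\ell^\infty$-distance, and an unmatched point $(u,v)$ costs $(v-u)/2$. We put $\|P\|_p=W_p(P,\emptyset)$.

We use the following case of algebraic stability, obtained from [2] or [13, Section 4] by taking $\log t$ as the parameter.

**Theorem 2.3.** *Let $V,W$ be pointwise finite-dimensional persistence modules over $(0,\infty)$, and let $\lambda\ge1$. Suppose there are morphisms $W_t\to V_t$ and $V_t\to W_{\lambda t}$ whose composites are transition maps. Then their diagrams have a matching with two properties. If a point $(u,v)$ of $V$ is matched to a point $(u',v')$ of $W$, then $u\le u'\le\lambda u$ and $v\le v'\le\lambda v$. Every unmatched point $(u,v)$ of either diagram has $v\le\lambda u$.*

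### 2.3. Stitching Subsamples

The construction below is a version of those in [7] and [13, Section 5.2] in which the subsamples need not be nested. It rests on a standard contiguity argument [5].

**Lemma 2.4.** *Let $Y,Y'\subseteq X$ and $t\le t'$. Every map $f\colon Y\to Y'$ that moves points by at most $t'-t$ is simplicial from $K(Y,t)$ to $K(Y',t')$. All such maps induce the same map on homology.*

*Proof.* Let $f,g$ be two such maps and let $\sigma\in K(Y,t)$. Every point of $f(\sigma)\cup g(\sigma)$ lies within $t'-t$ of a point of $\sigma$, so this union is a simplex of $K(Y',t')$. Hence $f$ and $g$ are simplicial and contiguous. ∎

Call these maps on homology *canonical*. A composite of canonical maps is canonical.

Set
$$\gamma=\varepsilon/4,\qquad t_a=(1+\gamma)^a,\qquad \rho_a=t_a-t_{a-1}\qquad(a\in\mathbb Z).$$
Let $w$ be the least integer with $(1+\gamma)^{-w}\le\gamma$, and let $B=\{b:1/2\le t_b\le2\Delta\}$. Then $3\le w\le C$ and $|B|\le C\Lambda$.

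Suppose that for each $a$ we have a subset $Y_a\subseteq X$ such that every point of $X$ lies within $\rho_a$ of $Y_a$. Fix a degree $j$. For $a\le a'$, let $\beta(a,a')$ be the rank of the canonical map
$$H_j(K(Y_a,t_a))\longrightarrow H_j(K(Y_{a'},t_{a'})).$$

**Definition 2.5.** The *stitched diagram* $P_j^\circ$ consists of the following points, for each $b\in B$. The point $(0,t_b)$ has multiplicity
$$\mu(b-w,b)=\beta(b-w,b-1)-\beta(b-w,b).$$
For $b-w<a\le b-3$, the point $(t_a,t_b)$ has multiplicity
$$\mu(a,b)=\beta(a,b-1)-\beta(a,b)-\beta(a-1,b-1)+\beta(a-1,b).$$

**Proposition 2.6.** *The diagram $P_j^\circ$ is a faithful $(\varepsilon,0)$-approximation of $\mathsf{PD}_j(X)$. Moreover, if $(u,v)\in\mathsf{PD}_j(X)$ is matched to $(u',t_b)$, then $v\le t_b$.*

*Proof.* Put $V_t=H_j(K(X,t))$. For $t_a\le t<t_{a+1}$, put $W_t=H_j(K(Y_a,t_a))$, with canonical transition maps. Let $\lambda=(1+\gamma)^2$.

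Inclusion gives a canonical map $W_t\to V_t$. Since $t_{a+2}-t\ge\rho_{a+2}$, there is also a canonical map $V_t\to W_{\lambda t}$. All the required diagrams commute by Lemma 2.4, so Theorem 2.3 gives a matching. The infinite intervals in degree zero are matched to each other.

If $b\notin B$, then $W_{t_{b-1}}\to W_{t_b}$ is an isomorphism, because either both complexes are the discrete set $X$ or both are simplices. If $b\in B$ and $a<b$, then $\beta(a,b-1)-\beta(a,b)$ counts the intervals of $W$ that die at $t_b$ and are born by $t_a$. Thus $P_j^\circ$ arises from the finite points of the diagram of $W$ by two changes:

- points $(u',v')$ with $v'\le\lambda u'$ are deleted;
- points $(u',t_b)$ with $u'\le t_{b-w}$ are moved to $(0,t_b)$.

Every remaining point is matched. Let $(u,v)$ be its partner. Before the second change, the errors are at most $(\lambda-1)v\le\varepsilon v$. For a moved point, the birth error is $u\le t_{b-w}\le\gamma\lambda v\le\varepsilon v$.

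Finally, a point $(u,v)$ of $\mathsf{PD}_j(X)$ that is left without a partner satisfies $v\le\lambda^2u$. Hence $v-u\le4\gamma v=\varepsilon v$. ∎

### 2.4. One-Pass Algorithms

A *one-pass algorithm* knows the parameters above. It receives each point of $X$ once, in an arbitrary order fixed in advance. It may consult a read-only source of randomness. Anything else that it retains counts as memory.

Our algorithm stores input points and $O(\Lambda)$-bit counters. Its randomness consists of $O(D)$ real numbers and $O(\Lambda^2)$ bits. Running times count arithmetic and field operations.

Our lower bounds count bits and allow unlimited randomness and computation. They use clouds with $O(\log n)$-bit integer coordinates in a fixed dimension, so the two measures of memory agree up to logarithmic factors.

## 3. Locality Theorem for Persistent Betti Numbers

Here we cut $X$ into nested random patches and compare $\beta(a,a')$ with the corresponding ranks of the patches.

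Let $q=\lfloor d\rfloor+1$ and $H=\sqrt{2\ln(100qn^2)}$. Let $G$ be a $q\times D$ matrix of independent centered Gaussians of variance $H^{-2}$. Let $\xi$ be independent of $G$ and uniform in $[0,S)^q$, where $S$ is a power of two chosen in Section 4. With $x_1$ the first point of $X$, define
$$\Phi(x)=G(x-x_1)+\xi .$$
Let $\mathcal L$ be the event that $\|\Phi(x)-\Phi(y)\|_\infty\le|x-y|$ for all $x,y\in X$. The Gaussian tail bound gives
$$\Pr(\mathcal L)\ge1-qn^2e^{-H^2/2}=0.99 .$$
The map $\Phi$ serves only to form patches. All complexes use the original points.

**Definition 3.1.** Let $s\in2^{\mathbb Z}$. A *patch of side $s$* is a nonempty set $X\cap\Phi^{-1}\big(s(\mathbf z+[0,1)^q)\big)$ with $\mathbf z\in\mathbb Z^q$.

Let $s_a$ be the power of two in $[t_a,2t_a)$. Define $Y_a$ by reading $X$ in order and keeping a point if its distance exceeds $\rho_a$ from every point already kept in its patch of side $s_a$.

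These sets meet the requirement of Section 2.3. If $Q$ is a patch of side at least $s_a$, then $Y_a\cap Q$ can be computed from the points of $Q$ alone.

Fix $b\in B$, a degree $j\le k$, and indices $b-w\le a\le a'\le b$. Write $t=t_b$ and $N=N(t)$. A *level-$\ell$ patch*, for $\ell\ge0$, is a patch of side $2^\ell s_b$.

If $a<a'$, choose a map $f\colon Y_a\to Y_{a'}$ that moves each point by at most $\rho_{a'}$ within its patch of side $s_{a'}$. If $a=a'$, let $f$ be the identity. In either case $f$ preserves the patches of every level.

**Definition 3.2.** For a level-$\ell$ patch $Q$, let $\beta_Q$ be the rank of the canonical map
$$H_j(K(Y_a\cap Q,t_a))\to H_j(K(Y_{a'}\cap Q,t_{a'})).$$
The *correction* of $Q$ is $c_Q=\beta_Q$ if $\ell=0$. If $\ell\geq 1$, it is
$$c_Q=\beta_Q-\sum_{Q'}\beta_{Q'},$$
where $Q'$ runs over the level-$(\ell-1)$ patches in $Q$. Let $\beta^{(\ell)}$ be the sum of $\beta_Q$ over the level-$\ell$ patches.

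By telescoping, $\beta^{(\ell)}$ is the sum of the corrections at levels $0,\dots,\ell$.

**Theorem 3.3.** *There is a constant $C_0$ such that the following hold whenever $L=2^\ell\ge1$ and $Ls_b\le S$.*

1. $\mathbb E\big[\mathbf 1_{\mathcal L}\,|\beta(a,a')-\beta^{(\ell)}|\big]\le C_0N/L$.
2. $\mathbb E\big[\mathbf 1_{\mathcal L}\sum_{Q\text{ of level }\ell}c_Q^2\big]\le C_0\Lambda^{d/2}L^{d-2}N$.

*For $\ell=0$, part 2 also holds with $|Y_b\cap Q|$ in place of $c_Q$.*

The proof uses three lemmas. The first is the version for chain maps of an estimate used in [14].

**Lemma 3.4.** *Let $f\colon A\to F$ be a map of finite-dimensional chain complexes that restricts to a map of subcomplexes $f'\colon A'\to F'$. Then*
$$|\operatorname{rank}H_j(f)-\operatorname{rank}H_j(f')|\le\dim(A_j/A'_j)+\dim(F_{j+1}/F'_{j+1}).$$

*Proof.* Each rank has the form $\dim\big((f(U)+U')/U'\big)$, where $U$ is the cycle space of the source and $U'$ is the boundary space of the target. Enlarging either space by one dimension changes this number by at most one. In passing from $f'$ to $f$, the dimension of the cycle space grows by at most $\dim(A_j/A_j')$. That of the boundary space grows by at most $\dim(F_{j+1}/F'_{j+1})$. ∎

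Fix a set $Z\subseteq X$ of $N$ points with pairwise distances greater than $t$. It does not depend on $\Phi$. By maximality, every point of $X$ lies within $t$ of $Z$.

**Lemma 3.5.** *On $\mathcal L$, for $z\in Z$ and $b-w\le a\le b$, at most $C$ points of $Y_a$ lie within $3t$ of $z$. In particular, $|Y_a|\le CN$. Moreover, $|Y_b|\ge N$.*

*Proof.* The points within $3t$ of $z$ belong to at most $(6t/s_a+2)^q$ patches of side $s_a$. By admissibility, each of these patches contributes at most $\kappa(3t/\rho_a)^d$ such points of $Y_a$. Both numbers are bounded, since $t/t_a\le2/\gamma$.

For the last claim, each point of $Z$ lies within $\rho_b\le t/2$ of a point of $Y_b$, and these points of $Y_b$ are distinct. ∎

Call $z\in Z$ *$\ell$-marginal* if some coordinate of $\Phi(z)$ lies within $3t$ of $2^\ell s_b\mathbb Z$. The random shift gives
$$\Pr(z\text{ is }\ell\text{-marginal})\le6q/L.\tag{2}$$
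Every point of $Z$ is $(-1)$-marginal, since $s_b/2<t$.

**Lemma 3.6.** *Let $\Pi$ be the number of ordered pairs $(z,z')$ of $(\ell-1)$-marginal points, not necessarily distinct, with $\|\Phi(z)-\Phi(z')\|_\infty\le4Lt$. Then $\mathbb E\,\Pi\le CH^dL^{d-2}N$.*

*Proof.* Choose units so that $t=1$, and put $h=2^{\ell-1}s_b\in[L/2,L)$. Fix $z,z'$. The coordinates $\zeta_1,\dots,\zeta_q$ of $G(z-z')$ are independent centered Gaussians with standard deviation $\tau=|z-z'|/H$.

Condition on $G$. A given coordinate of a given point lies within $3$ of $h\mathbb Z$ with probability at most $12/L$, and these events are independent for different coordinates. If the $i$th coordinates of both points lie within $3$ of $h\mathbb Z$, then $\operatorname{dist}(\zeta_i,h\mathbb Z)\le6$. So the conditional probability that both points are marginal is at most
$$\frac C{L^2}+\frac CL\sum_{i=1}^q\mathbf 1\big[\operatorname{dist}(\zeta_i,h\mathbb Z)\le6\big].$$

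The set $\{y:|y|\le4L,\ \operatorname{dist}(y,h\mathbb Z)\le6\}$ is covered by $41$ intervals of length $12$. The density of $\zeta_i$ is at most $1/\tau$. Therefore $\zeta_i$ lies in this set with probability at most $C\min(1,1/\tau)$, and in $[-4L,4L]$ with probability at most $C\min(1,L/\tau)$. Both minima are read as $1$ when $\tau=0$.

Since $L^{-1}\min(1,L/\tau)\le\min(1,1/\tau)$, the pair $(z,z')$ is counted with probability at most
$$\frac CL\,\min(1,1/\tau)\,\min(1,L/\tau)^{q-1}.$$
For fixed $z$ and $i\geq 0$, at most $\kappa(2^iH)^d$ points $z'$ have $\tau\le2^i$. Summing over dyadic ranges of $\tau$ gives
$$\mathbb E\,\Pi\le\frac{CH^dN}{L}\sum_{i\ge0}2^{i(d-1)}\min(1,2^{-i}L)^{q-1}.$$
Because $0<d-1<q-1$, the terms increase geometrically up to $2^i=L$ and decrease geometrically afterwards. The sum is thus at most $CL^{d-1}$. ∎

*Proof of Theorem 3.3.* Work on $\mathcal L$. Consider the simplices of dimension at most $k+1$ in $K(Y_a,t_a)$ and $K(Y_{a'},t_{a'})$. Charge each to a point $z\in Z$ within $t$ of one of its vertices. The simplex then lies within $3t$ of $z$, so each $z$ is charged at most $C$ times by Lemma 3.5.

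Suppose a simplex meets two level-$\ell$ patches. Then, in some coordinate, a multiple of $2^\ell s_b$ lies between the images of two of its vertices. Hence the point charged is $\ell$-marginal.

(1) Apply Lemma 3.4 to the subcomplexes of simplices that lie in a single level-$\ell$ patch. The restriction of $f$ is a direct sum over the patches, and its rank on homology is $\beta^{(\ell)}$. So $|\beta(a,a')-\beta^{(\ell)}|$ is at most $C$ times the number of $\ell$-marginal points. Now use inequality (2).

(2) For a level-$\ell$ patch $Q$, let $Z_Q$ be the set of $(\ell-1)$-marginal points of $Z$ within distance $t$ of $Q$. If $\ell\ge1$, the preceding argument, applied inside $Q$, gives $|c_Q|\le C|Z_Q|$. If $\ell=0$, every point of $Z$ is marginal, and counting simplices bounds both $c_Q$ and $|Y_b\cap Q|$ by $C|Z_Q|$.

Any $z,z'\in Z_Q$ satisfy $\|\Phi(z)-\Phi(z')\|_\infty\le Ls_b+2t\le4Lt$. Each $z$ belongs to at most $3^q$ of the sets $Z_Q$. Hence $\sum_Q|Z_Q|^2\le3^q\,\Pi$. Lemma 3.6 completes the proof, since $H^2\le C\Lambda$. ∎

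## 4. One-Pass Approximation Theorem

We now turn Theorem 3.3 into a subsampling algorithm.

**Theorem 4.1.** *There is a randomized one-pass algorithm with the following property. Given $1\le m\le n$ and an admissible cloud $X$, it stores at most $Cm\Lambda^{4d+2}$ points. With probability at least $9/10$ it returns, simultaneously for all $j\le k$, a faithful $(\varepsilon,E)$-approximation $P_j$ of $\mathsf{PD}_j(X)$, where*
$$E(t)=\begin{cases}0&\text{if }N(t)\le m,\\ m^{-1/d}N(t)&\text{otherwise.}\end{cases}$$
*It spends time $\tilde O(Dm)$ on each point and time $D\cdot(m\Lambda)^{C}$ at the end. Each $P_j$ is returned as a list of $O(\Lambda)$ points with multiplicities.*

*Proof.* We estimate the ranks in Definition 2.5 by sampling corrections.

**Parameters.** For each $b\in B$ we estimate $|Y_b|$, together with the ranks $\beta(a,a')$ for $j\le k$ and $b-w\le a\le a'\le b$. Let $J\le C\Lambda$ be the total number of these quantities. By Lemma 3.5, there is a constant $C_1\ge2$ with $|Y_b|\le(C_1-1)N(t_b)$ on $\mathcal L$. Put
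$$\eta=\frac1{100J},\qquad \delta=\frac{m^{-1/d}}{12\,C_1w|B|},\qquad M=C_2\Lambda^{4d}m,$$
where $C_2$ is a sufficiently large constant. Let $L_*=2^{\ell_*}$ be the least power of two that is at least $2C_0/(\eta\delta)$. Then
$$\delta^{-1}\le C\Lambda m^{1/d},\qquad L_*\le C\Lambda^2m^{1/d},\qquad \ell_*\le C\Lambda.\tag{3}$$
Take $S=L_*\max_{b\in B}s_b$.

**The pass.** For each $b\in B$, name a patch by its level $\ell\le\ell_*$ and the index $\mathbf z$ of its cube. On $\mathcal L$, the coordinates of $\Phi(x)$ lie in $[-\Delta,S+\Delta]$, so names have $O(\Lambda)$ bits. The algorithm gives up if a coordinate leaves this range.

Let $I=\lceil\log_2n\rceil$. Independently of $\Phi$, choose a uniformly random $\mathbb F_2$-affine map from names to $\mathbb F_2^I$. Call a patch *$i$-selected* if the image of its name begins with $i$ zeros. Given $\Phi$, $b$ and $i$, the patches are selected pairwise independently, each with probability $2^{-i}$.

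For each $b\in B$ and $0\le i\le I$, maintain a store $(b,i)$. For every $i$-selected patch $Q$ of level at most $\ell_*$, it holds the sets $Y_a\cap Q$ with $b-w\le a\le b$. These are updated by the rule in Definition 3.1. Discard a store as soon as it would hold more than $M$ points, counted with repetition. At most $|B|(I+1)M\le Cm\Lambda^{4d+2}$ points are held in total.

**The estimates.** For each $b$, use the surviving store $(b,i)$ with the least $i$, and give up if there is none. If $i=0$, the sets $Y_a$ are known, and we compute the ranks exactly. Otherwise we use
$$\hat\beta_i=2^i\sum_{Q\ i\text{-selected}}c_Q,\qquad \hat N_i=2^i\sum_{\substack{Q\ i\text{-selected}\\ \text{of level }0}}|Y_b\cap Q|.$$
The first sum runs over all levels up to $\ell_*$. Each $c_Q$ is computed from the stored points by Gaussian elimination. The stated running times follow. For the analysis, we regard both sums as defined even for discarded stores.

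**Accuracy.** Fix $b$, write $N=N(t_b)$, and condition on a value of $\Phi$ in $\mathcal L$. Put
$$\Sigma=(\ell_*+1)\sum_{a=b-w}^b|Y_a|\le C\Lambda N .$$
If it were never discarded, store $(b,i)$ would have expected final size $2^{-i}\Sigma$.

If $\Sigma\le M$, then store $(b,0)$ survives and the ranks are exact. This always happens when $N\le m$.

Suppose that $\Sigma>M$. Let $i_*$ be the least integer with $2^{-i_*}\Sigma\le\eta M$. For $C_2$ large we have $1\le i_*\le I$, and
$$2^{i_*}\le\frac{2\Sigma}{\eta M}\le\frac{C\Lambda^2N}M .$$
By Markov's inequality, store $(b,i_*)$ is discarded with probability at most $\eta$.

Each $\hat\beta_i$ has conditional mean $\beta^{(\ell_*)}$. By pairwise independence, its conditional variance is at most $2^i\sum_Qc_Q^2$. By Chebyshev's inequality, the conditional probability that $|\hat\beta_i-\beta^{(\ell_*)}|>\delta N/2$ for some $i\le i_*$ is at most
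$$\frac{C\Lambda^2}{M\delta^2N}\sum_Qc_Q^2 .$$
Average over $\Phi$, using Theorem 3.3(2) at each of the $\ell_*+1$ levels. Since $d\ge2$, the bounds (3) show that this failure has probability at most
$$\frac{C\Lambda^{3+d/2}L_*^{d-2}}{M\delta^2}\le\frac{C\Lambda^{1+5d/2}\,m}{M}\le\eta,$$
provided $C_2$ is large. The same bound applies to the deviation of $\hat N_i$ from its mean $|Y_b|$.

By Theorem 3.3(1) and the choice of $L_*$, the probability that $\mathcal L$ holds and $|\beta(a,a')-\beta^{(\ell_*)}|>\delta N/2$ is also at most $\eta$.

The total failure probability is therefore at most $0.01+|B|\eta+2J\eta\le0.04$. Assume from now on that no failure occurs. At every scale where the ranks are not computed exactly, each estimated rank is then within $\delta N$ of its true value. The estimate $\hat N$ satisfies $N/2\le\hat N\le C_1N$.

**The diagram.** At scales where the ranks are exact, give $P_j$ the multiplicities $\mu(a,b)$. At the other scales, substitute the estimated ranks into Definition 2.5 to get numbers $\hat\mu(a,b)$, and use the multiplicities
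$$\mu'(a,b)=\max\big(0,\lceil\hat\mu(a,b)-8\delta\hat N\rceil\big).$$
We have $|\hat\mu-\mu|\le4\delta N\le8\delta\hat N$, and $\mu$ is a nonnegative integer. Hence
$$\mu(a,b)-12C_1\delta N\le\mu'(a,b)\le\mu(a,b).$$
Thus $P_j$ is a submultiset of $P_j^\circ$. It omits at most $m^{-1/d}N(t_b)/|B|$ points with second coordinate $t_b$, and it omits none if $N(t_b)\le m$.

Restrict the matching of Proposition 2.6 to $P_j$. Every point of $P_j$ is matched. An unmatched $\varepsilon$-long point $(u,v)\in\mathsf{PD}_j(X)$ with $v\ge t$ was the partner of an omitted point with $t_b\ge v\ge t$. Since $N(t_b)\le N(t)$, summing over $b$ shows that there are at most $E(t)$ such points. ∎

## 5. Lower Bound Theorem for One-Pass Algorithms

The memory in Theorem 4.1 is necessary already in degree zero. This remains true if we drop faithfulness and allow unmatched points at all scales.

**Theorem 5.1.** *Let $d\ge2$ be an integer, let $D=\max(d,3)$, and let $\Delta=n$. There is $\kappa=\kappa(d)$ such that the following hold for one-pass algorithms that succeed with probability at least $2/3$ on every admissible input.*

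1. *For $2\le m\le n$, computing a $(1/4,\,m^{-1/d}N)$-approximation of $\mathsf{PD}_0(X)$ requires $\Omega(m/\log^{d-1}m)$ bits as $m\to\infty$.*
2. *For $1<p<\infty$ there is $\varepsilon>0$ such that computing $P$ with $W_p(P,\mathsf{PD}_0(X))\le\varepsilon\|\mathsf{PD}_0(X)\|_p$ requires $\tilde\Omega(n^\theta)$ bits, with $\theta$ as in (1).*

We first give a communication problem and then realize it by a point cloud. Write $[L]=\{1,\dots,L\}$. Let $L\ge16$ be an integer, and put
$$r=L^{d-1},\qquad T=\lceil\log_2r\rceil+10 .$$

Alice has independent uniform bits $x(i,a,h)$, indexed by $[T]\times[r]\times[L]$. Independently, for each $i\in[T]$, Bob has a uniform permutation $\pi_i$ of $[r]$ and a uniform function $h_i\colon[r]\to[L]$. Define $y\in\mathbb F_2^r$ by
$$y_a=\sum_{i=1}^Tx\big(i,\pi_i(a),h_i(a)\big).$$
Bob also has a vector $y'\in\mathbb F_2^r$. In the *planted case*, $y'=y$. In the *null case*, $y'$ is uniform and independent of everything else.

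The proof of the next lemma follows the method of [11, 23].

**Lemma 5.2.** *Suppose Alice sends Bob a message of at most $rLT/8-7$ bits, possibly using shared randomness. Then the distributions of Bob's information in the two cases have total variation distance less than $1/20$.*

*Proof.* Fix the shared randomness and put $\sigma=rLT/8$. Let $A$ be the set of Alice's inputs that give the observed message. With probability at least $1-2^{-7}$, its density $\alpha$ is at least $2^{-\sigma}$. Fix such an $A$ and put $\varphi=\mathbf 1_A/\alpha$.

For $0\le\rho\le1$, the hypercontractive inequality [21, Chapter 9] gives
$$\sum_U\rho^{|U|}\hat\varphi(U)^2\le\big(\mathbb E\,\varphi^{1+\rho}\big)^{2/(1+\rho)}\le2^{2\sigma\rho}.$$
For $1\le\ell\le r$, take $\rho=\ell T/\sigma\le1$. This yields
$$\sum_{|U|=\ell T}\hat\varphi(U)^2\le\Big(\frac{rL}{2\ell}\Big)^{\ell T}.$$

Let $F\subseteq[r]$ have size $\ell$. Given the $\pi_i$ and $h_i$, the mean of $(-1)^{\sum_{a\in F}y_a}$ over $x\in A$ is $\hat\varphi(U_F)$, where
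$$U_F=\{(i,\pi_i(a),h_i(a)):i\in[T],\ a\in F\}.$$
The set $U_F$ is uniformly distributed over $\big(\binom r\ell L^\ell\big)^T\ge(rL/\ell)^{\ell T}$ sets of size $\ell T$. So $\mathbb E\,\hat\varphi(U_F)^2\le2^{-\ell T}$, and
$$\mathbb E\sum_{F\ne\emptyset}\hat\varphi(U_F)^2\le(1+2^{-T})^r-1\le2^{-9}.$$
By Parseval's identity and the Cauchy–Schwarz inequality, the conditional law of $y$ has expected total variation distance at most $\frac12\,2^{-9/2}$ from the uniform law. Adding $2^{-7}$ proves the claim. ∎

**Lemma 5.3.** *For each integer $\nu\ge1$, the players can form disjoint point sets, each depending only on that player's input, whose union $X\subset\mathbb R^D$ has the following properties. Here $g=\max(1,|\{a:y_a=y_a'\}|)$, and the constants depend only on $d$.*

1. *$|X|\le C\nu rLT$, and $X$ satisfies condition 2 of Definition 2.1 for some $\kappa(d)$.*
2. *A dilation of $X$, by a factor depending only on $d$ and $\nu$, has integer coordinates and diameter at most $C\nu LT$.*
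3. *Exactly $g$ points $(0,v)$ of $\mathsf{PD}_0(X)$ have $4\le v\le C$. All the others have $v\le1/(2\nu)$.*

*Proof.* **The boxes.** Arrange congruent cubical boxes face to face in successive layers, each layer indexed by the grid $[L]^{d-1}$. We identify this grid with $[r]$ and call its elements *columns*. If $d=2$, the array is one box thick in $\mathbb R^3$. On each face between consecutive layers, mark two *ports*, labeled $0$ and $1$, always in the same positions.

We draw the following polygonal patterns. Each meets the boundary of the region it occupies only at the points named.

- A *straight* box has two disjoint arcs, joining incoming port $c$ to outgoing port $c$ for $c=0,1$.
- A *swap* occupies two adjacent boxes of a layer. Four disjoint arcs join incoming port $c$ of each box to outgoing port $c$ of the other.
- A *boundary* box has a tree joining one specified port to the centers of its $2(d-1)$ faces in the grid directions.
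- A *data* box contains a smaller cube with four terminals $e_0,e_1,e_0',e_1'$ on its boundary. Inside that cube, Alice encodes a bit $x$ by two disjoint arcs from $e_c$ to $e'_{c+x}$.

In a data box, Bob draws one of two patterns outside the smaller cube. To *read*, he joins incoming port $c$ to $e_c$, and $e'_c$ to outgoing port $c$, using four disjoint arcs. To *skip*, he draws two disjoint trees, the $c$th of which joins incoming port $c$, outgoing port $c$ and $e_c$.

A data box thus contains exactly two disjoint trees. They connect port $c$ to port $c+x$ if Bob reads, and to port $c$ if he skips.

All these patterns exist by general position, since $D\ge3$. There are finitely many, and we fix them once, with rational vertices and with segments meeting only at endpoints.

**The layers.** The first layer consists of boundary boxes attached to port $0$. Their trees form one connected set, the *first rail*. The two strands that leave column $a$ of this layer form *cable* $a$.

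Next come $T$ stages. Stage $i$ first moves each cable $a$ to column $\pi_i(a)$, using straight boxes and swaps. For this we use [1]. Let $\operatorname{rt}$ of a graph be the number of rounds of disjoint edge swaps needed to realize an arbitrary permutation of its vertices. A path on $L$ vertices has $\operatorname{rt}\le L$, and Cartesian products satisfy $\operatorname{rt}(\Gamma_1\times\Gamma_2)\le2\operatorname{rt}(\Gamma_1)+\operatorname{rt}(\Gamma_2)$. Hence $(2d-3)L$ layers suffice, and we always use exactly that many.

Stage $i$ continues with $L$ layers of data boxes. The box in column $a'$ of the $h$th such layer holds $x(i,a',h)$. In column $\pi_i(a)$, Bob reads box $h_i(a)$ and skips the others.

The last layer consists of boundary boxes, which form the *last rail*. The box reached by cable $a$ is attached to port $y'_a$.

Let $\Gamma$ be the resulting embedded graph. The strand of cable $a$ that starts on the first rail ends at port $y_a$. If $y_a=y'_a$, this strand joins the two rails, and the other strand is a separate component. If $y_a\ne y_a'$, one strand hangs from each rail. Therefore $\Gamma$ has exactly $g+1$ components.

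**The points.** Rescale so that the boxes and all vertices of $\Gamma$ have integer coordinates. The segments have bounded length. So, up to integer translation, only finitely many pairs of segments can occur at distance at most one. Disjoint segments are consequently separated by a positive constant. After a further fixed integer dilation, distinct components of $\Gamma$ are at distance at least $8$.

Let $C_3$ be an integer bound on the segment lengths. Divide each segment into $C_3\nu$ equal parts, and let $X$ be the set of division points, including endpoints. Alice supplies the points on her arcs, which always include the terminals. Bob supplies the rest.

There are $O(rLT)$ boxes, each with a bounded number of segments. This gives the bound on $|X|$, and dilating by $C_3\nu$ gives part 2.

To check the dimension, consider points of $\Gamma$ in a ball of radius $R$ with pairwise distances greater than $s\le R$. The boxes form a $d$-dimensional array, so the number of such points is at most
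$$C(R/s)^d\ \text{ if }s\ge1,\qquad CR^d/s\ \text{ if }s<1\le R,\qquad CR/s\ \text{ if }R<1 .$$
Each bound is at most $C(R/s)^d$, which proves part 1.

Finally, the points on each component of $\Gamma$ are connected by steps of length at most $1/\nu$. Every box contains a point of $X$, so all of $X$ is connected by steps of bounded length. A minimum spanning tree therefore has $g$ edges with lengths in $[8,C]$, and its other edges have length at most $1/\nu$. This proves part 3. ∎

*Proof of Theorem 5.1.* Alice runs the algorithm on her points and sends its memory to Bob, who finishes the run. The guarantees are invariant under dilation. We may therefore feed in the integer copy of $X$ and read the output in the units of Lemma 5.3.

In the planted case, $g=r$. In the null case, $g\le3r/4$ with probability at least $1-4/r$, by Chebyshev's inequality. Suppose that a correct output determines $g$ to within $r/16$. Then Bob distinguishes the two cases with advantage at least $1/3-4/r>1/20$. By Lemma 5.2, the memory must exceed $rLT/8-7$ bits. It remains to choose the parameters so that a correct output does determine $g$ this accurately.

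(1) Take $\nu=1$ and $L=\lfloor c\,m^{1/d}/\log m\rfloor$, with $c>0$ small. For large $m$, the input is admissible and
$$m^{-1/d}N(1)\le Cm^{-1/d}rLT\le r/16 .$$
Count the output points $(u',v')$ with $v'\ge1$ and $u'\le v'/2$. All of them are $1/4$-long. A partner of a true point with $v\ge4$ is counted, and a partner of a true point with $v\le1/2$ is not. So the count differs from $g$ by at most $m^{-1/d}N(1)$. The resulting bound is $\Omega(L^dT)=\Omega(m/\log^{d-1}m)$.

(2) Take $\nu=\lceil(LT)^{1/(p-1)}\rceil$. Then
$$\|\mathsf{PD}_0(X)\|_p^p\le Cr+C\nu^{1-p}rLT\le Cr .$$
Count the output points with $v'-u'\ge2$, and consider an optimal matching. Each counted point not matched to one of the $g$ large true points costs at least $3/4$. So does each large true point not matched to a counted point. The count therefore differs from $g$ by at most $C\varepsilon^pr$, which is at most $r/16$ for small $\varepsilon$.

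The input is admissible when $C\nu rLT\le n$. This allows $L^{d+1/(p-1)}=\tilde\Omega(n)$, and hence $rL=L^d=\tilde\Omega(n^\theta)$. ∎

## 6. Applications

We first deduce Wasserstein bounds from Theorem 4.1. We then show that short points must be treated separately, and we finish by comparing our guarantees with earlier ones.

### 6.1. Approximation in Wasserstein distance

Let $\mathsf{PD}_j^{\mathrm{short}}(X)$ consist of the $\varepsilon$-short points of $\mathsf{PD}_j(X)$. It is empty for $j=0$.

**Corollary 6.1.** *Let $1\le p<\infty$, and let $\theta$ be as in (1). A one-pass algorithm storing $\tilde O(n^\theta)$ points returns, with probability at least $9/10$, diagrams $P_0,\dots,P_k$ such that*
$$W_p(P_j,\mathsf{PD}_j(X))\le\varepsilon\big(\|\mathsf{PD}_0(X)\|_p+\|\mathsf{PD}_j(X)\|_p\big)+\|\mathsf{PD}^{\mathrm{short}}_j(X)\|_p .$$
*For $p=1$, it stores $\Lambda^{O(1)}$ points and runs in total time $\tilde O(nD)$.*

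By Theorem 5.1(2), the exponent $\theta$ is optimal for integer $d$.

*Proof.* Apply Theorem 4.1 with tolerance $\varepsilon'=\varepsilon^2/8$ and a budget $m$ chosen below. Delete the $(\varepsilon/2)$-short points from the output. Every remaining output point is matched, and the true points $(u,v)$ fall into three groups.

In the first group, the partner survives. Then
$$v-u\ge\tfrac\varepsilon2(1-\varepsilon')v-2\varepsilon'v\ge\varepsilon v/4,$$
so the pair costs at most $\varepsilon'v\le\varepsilon(v-u)/2$. These costs have $\ell^p$-norm at most $\varepsilon\|\mathsf{PD}_j(X)\|_p$.

In the second group, the partner was deleted, or the point was unmatched and $\varepsilon'$-short. Then
$$v-u\le\tfrac\varepsilon2(1+\varepsilon')v+2\varepsilon'v\le\varepsilon v .$$
These costs have norm at most $\|\mathsf{PD}_j^{\mathrm{short}}(X)\|_p$.

The third group consists of the points counted by $E$. Those with $t\le v<2t$ cost at most $t$ each, and there are none unless $N(t)>m$. In that case $N(t)\geq 2$, and a closed walk around a minimum spanning tree visits $N(t)$ points with pairwise distances greater than $t$. The tree has length $4\|\mathsf{PD}_0(X)\|_1$, so
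$$tN(t)\le8\|\mathsf{PD}_0(X)\|_1\le8n^{1-1/p}\|\mathsf{PD}_0(X)\|_p .$$
It follows that
$$E(t)\,t^p=m^{-1/d}N(t)^{1-p}\big(tN(t)\big)^p\le8^p\,m^{1-p-1/d}\,n^{p-1}\|\mathsf{PD}_0(X)\|_p^p .$$
All deaths lie in $[1/2,\Delta]$, which is covered by $O(\Lambda)$ ranges $[t,2t)$. Take
$$m=\big\lceil(C\Lambda n^{p-1})^{1/(p-1+1/d)}\big\rceil=\tilde O(n^\theta).$$
The third group then has norm at most $\varepsilon\|\mathsf{PD}_0(X)\|_p$. If this value of $m$ exceeds $n$, take $m=n$ instead, which makes the third group empty. Adding the three bounds proves the corollary. ∎

### 6.2. The cost of short intervals

The last term in Corollary 6.1 cannot be removed in general, even for $p=1$ and for points on a few lines.

**Proposition 6.2.** *Use Vietoris–Rips complexes, with $D=8$, $d=2$, $\kappa=24$ and $\Delta=n$. A one-pass algorithm that returns, with probability at least $2/3$, a diagram $P$ satisfying*
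$$W_1(P,\mathsf{PD}_6(X))\le\tfrac14\big(\|\mathsf{PD}_0(X)\|_1+\|\mathsf{PD}_6(X)\|_1\big)$$
*uses $\Omega(n)$ bits.*

*Proof.* Let $M=\lfloor n/21\rfloor$. Suppose Alice has a set $A\subseteq[M]$ and Bob has an element $a_*\in[M]$. Deciding whether $a_*\in A$ from one message of Alice requires $\Omega(M)$ bits [18].

Let $e_0,\dots,e_3,f_0,\dots,f_3$ be the standard basis of $\mathbb R^8$. Let $X$ be the union of the eight clusters
$$X_i^\pm=\{\pm10Me_i+af_i:a=0,\dots,M\}\qquad(i=1,2,3),$$
$$X_0^+=\{10Me_0+af_0:a\in A\cup\{0\}\},\qquad X_0^-=\{-10Me_0+a_*f_0\}.$$
Bob supplies $X_0^-$ and Alice supplies the rest. The set $X$ lies on eight lines and is admissible, and $\|\mathsf{PD}_0(X)\|_1=O(M)$. Put $t'=\sqrt{100M^2+1/4}$. We consider four ranges of $t$.

If $t<5\sqrt2M$, there are no edges between clusters. Each cluster is collinear, so there is no homology in positive degree.

If $5\sqrt2M\le t<10M$, each cluster is a simplex and no edge joins $X_i^+$ to $X_i^-$. Recall that a vertex is *dominated* by another if its closed neighborhood is contained in that of the other. Removing a dominated vertex preserves the homotopy type of a flag complex. In each cluster, the vertex with least $a$ dominates the rest. So the complex is equivalent to one on eight vertices, and its Betti numbers are bounded.

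For $t\ge10M$, the complex is the join of the four complexes $K_i=K(X_i^+\cup X_i^-,t)$.

If $t\ge t'$, then $K_1$ is contractible. Indeed, its two vertices with least $a$ are dominated by their successors, and removing them repeatedly leaves one edge. So the join is contractible.

If $10M\le t<t'$, each of $K_1,K_2,K_3$ consists of two simplices joined by $M+1$ disjoint edges. It is therefore equivalent to a wedge of $M$ circles. The complex $K_0$ is contractible if $a_*\in A$, and is equivalent to $S^0$ otherwise. Accordingly, the join is contractible or has sixth Betti number $M^3$.

Now $\|\mathsf{PD}_6(X)\|_1$ is half the integral of the sixth Betti number, and $t'-10M\ge1/(81M)$. This norm is thus $O(M)$ if $a_*\in A$, and at least $M^2/162$ otherwise. For large $M$, the value of $\|P\|_1$ distinguishes the two cases. ∎

### 6.3. A comparison of approximations

Table 1 places these results beside the earlier guarantees discussed in the introduction. The algorithm of [10] also handles deletions, and those of [7, 13, 17, 22] apply to non-Euclidean metrics. We have treated insertions of Euclidean points only.

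| Method | Guarantee | Memory |
|---|---|---|
| One net [13, 17] | Additive error of the order of the covering radius | The size of the net |
| Sparse or stitched filtrations [7, 13, 22] | Multiplicative error at all scales | At least $n$ points |
| Streaming spanning tree [10] | The number $\lVert\mathsf{PD}_0(X)\rVert_1$ within a factor $1+\varepsilon$ | $(\varepsilon^{-1}\log\Delta)^{O(D)}$ bits |
| Theorems 4.1 and 5.1(1) | A faithful $(\varepsilon,\delta N)$-approximation in each degree $j\le k$ | $\tilde O(\delta^{-d})$ points, optimal |
| Corollary 6.1 and Theorem 5.1(2) | Relative $W_p$ error, apart from short points | $\tilde O(n^{\theta})$ points, optimal |

*Table 1. Approximations for Vietoris–Rips persistence. The last two rows also hold for Čech complexes. Optimality refers to the exponent, for one-pass algorithms with integer $d$ and $\delta^{-d}\le n$.*
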